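# Convergence of the formal CR reflection mapping: a proof along arcs

Claude

*Autonomous unpublished manuscript*

## §1. Introduction

A formal equivalence between two real analytic submanifolds of $\mathbb C^n$ need not converge. Convergence was proved by Chern and Moser [6] for Levi nondegenerate hypersurfaces, and by Baouendi, Ebenfelt and Rothschild [4] for minimal, essentially finite generic submanifolds (see the survey [9] for later work). Merker's theorem [10, 11], also proved by Baouendi, Mir and Rothschild [5], identifies what still converges when only minimality is assumed: the *reflection mapping* of the equivalence. Their proofs rest on Artin's approximation theorem in several variables and on the theory of iterated Segre mappings. We give a short proof that needs neither. It works along one holomorphic arc at a time, and its tools are the implicit function theorem, flows of vector fields and Baire's theorem.

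## §2. The reflection mapping of a formal equivalence

**2.1. Statement.** Let $(M,0)$ and $(M',0)$ be real analytic generic submanifolds of $\mathbb C^n$, of CR dimension $m$ and codimension $d=n-m$. Let $h(t)\in\mathbb C[[t]]^n$ be a formal equivalence from $(M,0)$ to $(M',0)$. Take any coordinates in which the complexification of $M'$ is a graph $\xi'=\Theta'(\zeta',t')$, where $t'\in\mathbb C^n$ and $\tau'=(\zeta',\xi')\in\mathbb C^m\times\mathbb C^d$. The *reflection mapping* of $h$ is

$$\mathcal R(\tau',t):=\xi'-\Theta'(\zeta',h(t))\in\mathbb C[[\tau',t]]^d. \tag{2.2}$$

**Theorem 2.3** ([10, Théorème 2.3]). *If $M$ is minimal at $0$, then $\mathcal R\in\mathbb C\{\tau',t\}^d$.*

*Remarks.* **(a)** The convergence is joint in $(\tau',t)$. It therefore includes the Cauchy estimates for the coefficients of $\Theta'(\zeta',h(t))$ in powers of $\zeta'$.

**(b)** The codimension is arbitrary, no nondegeneracy is assumed, and the coordinates need not be normal.

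**(c)** The proof occupies §§3–6. Section 7 is a supplement on maps that are not invertible.

*Applications.* Two consequences are drawn from Theorem 2.3 in [10], with the help of [1]. We do not repeat these deductions.

- If $M'$ is also holomorphically nondegenerate, then $h$ converges.
- Formally equivalent minimal real analytic generic submanifolds are biholomorphic.

**2.4. Comparison with earlier proofs.** Mir proved the theorem for hypersurfaces [12] and for algebraic $M'$ [13]. The general case is in [10, 11] and in [5, Theorem 2.6]. Sunyé [14] later simplified the proof of the first application above. His argument uses holomorphic nondegeneracy, and he treats the reflection mapping only for hypersurfaces. The present proof is simpler than those of [5, 10, 11] in three respects.

- Only one parameter occurs. Artin's theorem is then replaced by Lemma 3.8, which follows directly from the implicit function theorem.
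- The jets are handled together, by one congruence (§5). This replaces both inductive steps of [10], its differentiated reflection identities, its infinite triangular systems and its separate Cauchy estimates.
- Minimality is used directly through Lie brackets (§6). We need neither the Segre set criterion of [2] nor a theorem on composition with maps of generic full rank.

*Sources of the ideas.* Propagating the convergence of jets along Segre varieties is the method of [4]. The idea of solving one reflection identity by convergent series and inserting the solution in the conjugate identity is Merker's [10], and it remains the core of §5. Sunyé also assembles approximated jets into a Taylor polynomial [14, §4.1]. The three auxiliary lemmas are classical, and we prove them in full:

- Lemma 3.8 is a weak one-variable form of [1] (compare Greenberg [8]), proved by the usual Hensel–Tougeron rescaling.
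- Lemma 3.9 goes back to Hartogs and Zorn [15].
- Lemma 6.1 is the commutator construction familiar from the Chow–Rashevskii theorem [7].

Our contribution is the reduction to arcs and the one-step form of the propagation.

## §3. Notation and preliminaries

**3.1. The complexified equations.** A bar on a power series conjugates its coefficients. Write $t=(w,z)$ and $\tau=(\zeta,\xi)$ in $\mathbb C^m\times\mathbb C^d$. The complexification $\mathcal M$ of $M$ is defined by the vanishing of either of

$$r(t,\tau):=z-\bar\Theta(w,\tau),\qquad \bar r(\tau,t):=\xi-\Theta(\zeta,t).$$

We use the same notation, with primes, for $M'$. Since $r'$ and $\bar r'$ are defining functions of the same complex manifold, there is an invertible convergent matrix $a'$ with

$$\bar r'(\tau',t')=a'(t',\tau')\,r'(t',\tau'). \tag{3.2}$$

Thus $\mathcal R(\tau',t)=\bar r'(\tau',h(t))$, and its conjugate series is $\bar{\mathcal R}(t',\tau)=r'(t',\bar h(\tau))$.

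**3.3. The formal map.** Write $h=(g,f)$, with $m$ and $d$ components. By hypothesis $h(0)=0$, $dh(0)$ is invertible, and the following equivalent identities hold on $\mathcal M$:

$$\bar{\mathcal R}(h(t),\tau)=0,\qquad \bar f(\tau)=\Theta'(\bar g(\tau),h(t)). \tag{3.4}$$

Put $\gamma(\zeta,t):=\bar g(\zeta,\Theta(\zeta,t))$. The second identity gives

$$\bar h(\zeta,\Theta(\zeta,t))=\bigl(\gamma,\ \Theta'(\gamma,h(t))\bigr). \tag{3.5}$$

The $\zeta$-differential of the left side has rank $m$ at $0$, and that of the right side factors through $\partial_\zeta\gamma$. Hence *the matrix $\partial_\zeta\gamma(0)$ is invertible*.

**3.6. Minimality.** We call *basic* the $2m$ vector fields

$$\mathcal L_j=\partial_{w_j}+\bar\Theta_{w_j}(w,\tau)\cdot\partial_z,\qquad \underline{\mathcal L}_j=\partial_{\zeta_j}+\Theta_{\zeta_j}(\zeta,t)\cdot\partial_\xi .$$

They are tangent to $\mathcal M$. The flow of $\mathcal L_j$ leaves $\tau$ unchanged, and the flow of $\underline{\mathcal L}_j$ leaves $t$ unchanged. For real analytic $M$, minimality at $0$ is equivalent to finite type (see [3, §1.5]): *the basic fields and their iterated brackets span $T_0\mathcal M$*. We use the hypothesis in this form.

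**3.7. Two lemmas on power series.** From now on, $x$ is a *single* complex variable. Given $u(x)\in\mathbb C[[x]]^k$ with $u(0)=0$, a *relation* of $u$ is a convergent series $G\in\mathbb C\{x,y\}$, $y\in\mathbb C^k$, such that $G(x,u(x))=0$.

**Lemma 3.8.** *There is $U(x)\in\mathbb C\{x\}^k$ with $U(0)=0$ such that every relation of $u$ is a relation of $U$.*

*Proof.* We use induction on $k$. If $u$ has no nonzero relation, as happens when $k=0$, take $U=0$.

Otherwise let $G\neq0$ be a relation. Since $G(x,u(x)+y)\ne0$, Taylor's formula shows that not all the derivatives $\partial_y^\alpha G$ are relations. Replacing $G$ by a suitable derivative, we may assume that $G$ is a relation and that the gradient $G_y(x,u(x))$ is nonzero. Let $e$ be the order of this gradient in $x$.

Write $u=a+x^{e+1}v$, with $a(x)$ polynomial and $v(0)=0$. Then $G_y(x,a(x))$ also has order $e$, and

$$G(x,a+x^{e+1}y)=G(x,a)+x^{e+1}G_y(x,a)\,y+x^{2e+2}Q(x,y)$$

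with $Q$ convergent. The last two terms are divisible by $x^{2e+1}$. Setting $y=v(x)$ shows that $G(x,a)$ is too. Dividing by $x^{2e+1}$, we obtain a relation $\widetilde G$ of $v$ with $\widetilde G_y(0,0)\ne0$.

By the implicit function theorem, one component of $v$ is a convergent function of $x$ and of the other $k-1$ components, which we denote by $v^*$. Thus $u=\Phi(x,v^*(x))$, with $\Phi$ convergent and $\Phi(0)=0$. Let $V^*$ be given by the induction hypothesis for $v^*$, and put $U:=\Phi(x,V^*(x))$. If $F$ is a relation of $u$, then $F(x,\Phi(x,\cdot))$ is a relation of $v^*$, hence of $V^*$. So $F$ is a relation of $U$. ∎

**Lemma 3.9.** *Let $F\in\mathbb C[[y]]$, $y\in\mathbb C^k$. If $F(xv)\in\mathbb C\{x\}$ for every $v$ in a nonempty open subset of $\mathbb C^k$, then $F$ converges.*

*Proof.* Let $F_j$ be the homogeneous part of $F$ of degree $j$. The closed sets
$$\{v:\ |F_j(v)|\le C^j\text{ for all }j\ge1\},\qquad C=1,2,\dots,$$
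cover the given open set. By Baire's theorem, one of them contains a ball $\|v-v_0\|\le\rho$. Now $F_j(v)$ is the coefficient of $x^j$ in $F_j(v_0+xv)$. Cauchy's inequality on $|x|=1$ therefore gives $|F_j(v)|\le C^j$ for $\|v\|\le\rho$ and $j\ge1$. Hence $\sum F_j$ converges uniformly for $\|v\|\le\rho/(2C)$. ∎

## §4. Convergence of $\mathcal R$ and of its jets along arcs

An *arc* is a convergent vector series in $x$ that vanishes at $x=0$. It may be identically zero.

**Definition 4.1.** We say that $\mathcal R$ *converges along* an arc $p(x)$ of $\mathbb C^n$ if

$$(\partial_t^\alpha\mathcal R)(\tau',p(x))\in\mathbb C\{\tau',x\}^d\qquad\text{for every }\alpha\in\mathbb N^n .$$

Likewise, $\bar{\mathcal R}$ *converges along* an arc $q(x)$ if every $(\partial_\tau^\alpha\bar{\mathcal R})(t',q(x))$ converges. The radii of convergence may depend on $\alpha$.

The series $\mathcal R$ converges along the zero arc. Indeed, by the chain rule, $(\partial_t^\alpha\mathcal R)(\tau',0)$ is a finite linear combination of the convergent series $(\partial_{t'}^\beta\bar r')(\tau',0)$. Two steps will carry this property from the zero arc to all lines.

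**Step 1.** *Let $(p(x),q(x))$ be an arc in $\mathcal M$. Then $\mathcal R$ converges along $p$ if and only if $\bar{\mathcal R}$ converges along $q$.*

**Step 2.** *If $M$ is minimal at $0$, there is an integer $N\ge1$ with the following property. For every small $v\in\mathbb C^n$ there are arcs $(p_0,q_0),\dots,(p_k,q_k)$ in $\mathcal M$ such that $(p_0,q_0)=0$, $p_k=x^Nv$, and for each $i<k$ either $p_{i+1}=p_i$ or $q_{i+1}=q_i$.*

## §5. Passing from $\bar{\mathcal R}$ to $\mathcal R$

*Proof of Step 1.* Conjugation exchanges $\mathcal R$ and $\bar{\mathcal R}$, and $(\bar q,\bar p)$ is again an arc in $\mathcal M$. So one implication suffices. Assume that $\bar{\mathcal R}$ converges along $q$.

Write $q=(q^1,q^2)\in\mathbb C^m\times\mathbb C^d$. With new variables $\varepsilon\in\mathbb C^n$ and $s\in\mathbb C^m$, put

$$\sigma(x,\varepsilon,s):=\bigl(q^1(x)+s,\ \Theta(q^1(x)+s,\ p(x)+\varepsilon)\bigr).$$

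This map is convergent, $\sigma(x,0,0)=q(x)$, and $(p+\varepsilon,\sigma)$ lies in $\mathcal M$.

Fix $\kappa\in\mathbb N$, and let $\equiv$ denote congruence modulo the ideal $(\varepsilon_1,\dots,\varepsilon_n)^{\kappa+1}$. It is enough to find a *convergent* $H(x,\varepsilon)$, with $H(0)=0$, such that

$$D(\zeta',x,\varepsilon):=\Theta'\bigl(\zeta',h(p(x)+\varepsilon)\bigr)-\Theta'\bigl(\zeta',H(x,\varepsilon)\bigr)\equiv0. \tag{5.1}$$

Indeed, comparing the coefficients of $\varepsilon^\alpha$ then shows that $(\partial_t^\alpha\mathcal R)(\tau',p(x))$ converges for $|\alpha|\le\kappa$, and $\kappa$ is arbitrary.

*Construction of $H$.* Introduce unknowns $y=(y_\alpha)_{|\alpha|\le\kappa}$, with $y_\alpha\in\mathbb C^n$, and set

$$T(y,\varepsilon):=\sum_{|\alpha|\le\kappa}\bigl(\partial^\alpha h(0)+y_\alpha\bigr)\frac{\varepsilon^\alpha}{\alpha!},\qquad u_\alpha(x):=(\partial^\alpha h)(p(x))-\partial^\alpha h(0).$$

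Then $T$ is a polynomial, $T(y,0)=y_0$, $u(0)=0$, and $T(u(x),\varepsilon)\equiv h(p(x)+\varepsilon)$. Expand

$$\bar{\mathcal R}\bigl(T(y,\varepsilon),\sigma(x,\varepsilon,s)\bigr)=\sum_{\alpha,\beta}E_{\alpha\beta}(x,y)\,\varepsilon^\alpha s^\beta. \tag{5.2}$$

By the chain rule, each $E_{\alpha\beta}$ is a finite combination, with convergent coefficients, of the series $(\partial_{t'}^\mu\partial_\tau^\nu\bar{\mathcal R})(y_0,q(x))$. These converge by assumption, so $E_{\alpha\beta}$ converges.

By (3.4), $\bar{\mathcal R}(h(p+\varepsilon),\sigma)=0$. Hence, for $|\alpha|\le\kappa$ and all $\beta$, the components of $E_{\alpha\beta}$ are relations of $u$. Take $U$ from Lemma 3.8 and put $H(x,\varepsilon):=T(U(x),\varepsilon)$. Then $H$ converges, $H(0)=0$, and

$$r'(H,\bar h(\sigma))=\bar{\mathcal R}(H,\sigma)\equiv0. \tag{5.3}$$

*Verification of (5.1).* By (3.2) and (5.3), $\bar r'(\bar h(\sigma),H)\equiv0$, that is, $\bar f(\sigma)\equiv\Theta'(\bar g(\sigma),H)$. By (3.4) we also have $\bar f(\sigma)=\Theta'(\bar g(\sigma),h(p+\varepsilon))$. Subtracting gives

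$$D(\bar g(\sigma),x,\varepsilon)\equiv0. \tag{5.4}$$

Now $\bar g(\sigma)=\gamma(q^1+s,p+\varepsilon)$, and $\partial_\zeta\gamma(0)$ is invertible. So $(s,x,\varepsilon)\mapsto(\bar g(\sigma),x,\varepsilon)$ is an invertible formal change of variables that fixes $\varepsilon$. Hence (5.4) implies (5.1). ∎

## §6. From the zero arc to the lines

We use $P=(\zeta,t)$ as coordinates on $\mathcal M$.

**Lemma 6.1.** *Let $Y=[\dots[X_1,X_2],\dots,X_\ell]$ be a bracket of $\ell\ge1$ basic fields. There is a finite composition $\phi_s$ of the flows $\exp(\pm s_iX_i)$, $1\le i\le\ell$, such that*

$$\phi_s(P)=P+s_1\cdots s_\ell\,V(s,P), \tag{6.2}$$

*where $V$ is holomorphic near $0$ and $V(0,P)=Y(P)$.*

*Proof.* For $\ell=1$, take $\exp(s_1X_1)$. Given $\phi_s$ for $Y$ and a basic field $X$, put

$$\psi:=\exp(-s_0X)\circ\phi_s^{-1}\circ\exp(s_0X)\circ\phi_s .$$

This is the identity whenever one of $s_0,\dots,s_\ell$ vanishes. So $\psi(P)=P+s_0s_1\cdots s_\ell\,W$ with $W$ holomorphic. Write $c=s_1\cdots s_\ell$, and let $d$ denote the differential in $P$. Then

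$$\partial_{s_0}\psi\big|_{s_0=0}=(I+c\,dV)^{-1}X(P+cV)-X(P)=c\,(dX\cdot V-dV\cdot X)+O(c^2).$$

Dividing by $c$ and setting $s=0$ gives $W(0,P)=[Y,X](P)$. ∎

*Proof of Step 2.* By the Jacobi identity, the brackets in Lemma 6.1 span the Lie algebra generated by the basic fields. By §3.6, we can choose $n$ of them, $Y_1,\dots,Y_n$, whose $t$-components at $0$ form a basis of $\mathbb C^n$. Let $\ell_j$ be their lengths, and put $N:=\max\ell_j$.

In the map (6.2) attached to $Y_j$, substitute $s=(x^{N-\ell_j+1}y_j,\,x,\dots,x)$ with $y_j\in\mathbb C$. The map becomes

$$P\longmapsto P+x^Ny_j\bigl(Y_j(P)+O(x)\bigr).$$

Apply these $n$ maps in succession to $P=0$. Every intermediate point is $O(x)$, so the final point is
$$x^N\Bigl(\sum_jy_jY_j(0)+O(x)\Bigr).$$
Its $t$-component is therefore $x^NA(x,y)$, where $A$ is holomorphic near $0$ and $A(0,\cdot)$ is a linear isomorphism. The implicit function theorem gives $y(x,v)$, holomorphic near $0$, with $A(x,y(x,v))=v$.

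Fix a small $v$ and take $y=y(x,v)$. All the flow times are now holomorphic functions of $x$ that vanish at $0$. So the points reached after each successive basic flow are arcs $(p_i,q_i)$ in $\mathcal M$. Each flow leaves $t$ or $\tau$ unchanged, and the last arc has $p_k=x^Nv$. ∎

**Conclusion 6.3** (proof of Theorem 2.3). Take the arcs given by Step 2. We saw in §4 that $\mathcal R$ converges along $p_0=0$. Suppose that it converges along $p_i$. If $p_{i+1}\ne p_i$, then $q_{i+1}=q_i$. By Step 1, $\bar{\mathcal R}$ converges along this common arc, and by Step 1 again, $\mathcal R$ converges along $p_{i+1}$.

By induction, $\mathcal R(\tau',x^Nv)$ converges for every small $v$. Replacing $x^N$ by $x$ preserves convergence. So $\mathcal R(xv',xv)\in\mathbb C\{x\}^d$ for every $v'\in\mathbb C^n$ and every small $v$. By Lemma 3.9, $\mathcal R$ converges. ∎

## §7. Maps that are not invertible

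Now let $M'\subset\mathbb C^{n'}$ be real analytic and generic, of any CR dimension $m'$. Let $h$ be any formal map sending $(M,0)$ into $(M',0)$, and define $\mathcal R$ and $\gamma\in\mathbb C[[\zeta,t]]^{m'}$ as before.

**Theorem 7.1.** *If $M$ is minimal at $0$, then $\mathcal R$ converges in each of the following cases:*

**(i)** *no nonzero $F\in\mathbb C[[\zeta']]$ satisfies $F(\gamma(\zeta,0))=0$;*

**(ii)** *some $m'\times m'$ minor of $\partial_\zeta\gamma(\zeta,t)$ is a nonzero series.*

Case (i) is the CR-transversal case of [11]. It contains the maps that are "not totally degenerate" in the sense of [5]. By (3.5), case (ii) holds when $n'=n$, $m'=m$ and $\det dh$ is a nonzero series. That situation is treated in [13] for algebraic $M'$ and in [14] for hypersurfaces. Allowing a fixed loss of order, as we do below, is an idea used in [14], following Juhlin.

*Proof.* Invertibility was used only to pass from (5.4) to (5.1), so only this passage needs to be replaced. Put $\lambda:=\bar g(\sigma)=\gamma(q^1+s,p+\varepsilon)$.

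(i) Write $D=\sum D_{j\alpha}(\zeta')x^j\varepsilon^\alpha$. Suppose that some $D_{j\alpha}$ with $|\alpha|\le\kappa$ is nonzero, and choose one with $j+|\alpha|$ minimal. The coefficient of $x^j\varepsilon^\alpha$ in $D(\lambda,x,\varepsilon)$ is then $D_{j\alpha}(\gamma(s,0))\neq0$. This contradicts (5.4).

(ii) Let $\operatorname{ord}$ denote the order in $\varepsilon$, which is additive on products. Some $m'\times m'$ minor of $\partial_s\lambda$ is nonzero, as one sees by setting $x=0$. Let $e$ be its order. Since $\mathbb C[[\zeta',t',t'']]$ is noetherian, there is $b$ such that all the series
$$\partial_{\zeta'}^\beta\bigl[\Theta'(\zeta',t')-\Theta'(\zeta',t'')\bigr]$$
lie in the ideal generated by the components of those with $|\beta|\le b$. Neither $e$ nor $b$ depends on $\kappa$.

Put $D^\beta:=(\partial_{\zeta'}^\beta D)(\lambda,x,\varepsilon)$. By (5.4), $\operatorname{ord}D^0>\kappa$. With $\mathbf 1_j$ the $j$-th unit multi-index, we have
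$$\partial_{s_i}D^\beta=\sum_jD^{\beta+\mathbf 1_j}\,\partial_{s_i}\lambda_j ,$$
so Cramer's rule gives $\operatorname{ord}D^{\beta+\mathbf 1_j}\ge\operatorname{ord}D^\beta-e$. Hence $\operatorname{ord}D^\beta>\kappa-be$ for $|\beta|\le b$, and then for all $\beta$ by the choice of $b$.

Taylor's formula $D=\sum_\beta D^\beta(\zeta'-\lambda)^\beta/\beta!$ now gives $\operatorname{ord}D>\kappa-be$. Thus $(\partial_t^\alpha\mathcal R)(\tau',p(x))$ converges for $|\alpha|\le\kappa-be$. Since $\kappa$ is arbitrary, Step 1 holds. ∎
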